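# Universality and local structure of deformations of convex polyhedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the spaces of deformations of convex 3-polytopes that keep edge lengths fixed and faces planar. Globally, these spaces are exactly the non-empty primary semi-algebraic sets, up to isomorphism and without stabilization. Locally, their equations are always the partial derivatives of a single function. Every finite jet of this function occurs, and hence every isolated singularity. Both existence results rest on a construction that turns any closed oriented triangulated surface into a convex polyhedron with the same small deformations.

We deduce that rigidity of convex polyhedra is $\forall\mathbb R$-complete, and that it is neither necessary nor sufficient for having all edge length perturbations. We also present a flexible polyhedron with twelve kite faces and no parallel edges.

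## 1. Introduction

Himmelmann, Schulze and Winter [6] proposed to deform a convex polytope so that its edges keep their lengths and its faces stay planar, while the faces may change shape. The convex realizations with the combinatorial type and edge lengths of $P$, modulo isometries, form the *reduced metric realization space* $\operatorname{mreal}^*(P)$. The central problem is to understand these spaces, and in particular to say which polytopes are flexible [6, Question 3.1].

For *polyhedra*, that is, convex 3-polytopes, there were reasons to expect a simple answer. Without length constraints the realization space is a cell (Steinitz), and with fixed face shapes it is a point (Cauchy). Generic polyhedra are rigid, and the flexes constructed in [6] all derive from Minkowski sums. Adrian-Himmelmann, Winter and Zhang [2] developed a second-order rigidity test. They suggested that polyhedra with only triangles and 4-gons might admit a complete characterization.

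In this article we determine which spaces occur. Triangles and parallelograms already produce all of them.

### 1.1. Classification results

A semi-algebraic set is *primary* if it is given by a system of polynomial equations and strict inequalities. Two such sets are *isomorphic* if there are mutually inverse maps between them that extend to analytic semi-algebraic maps on neighborhoods.

**Theorem 1.1.** *A semi-algebraic set is isomorphic to $\operatorname{mreal}^*(P)$ for some polyhedron $P$ if and only if it is isomorphic to a non-empty primary set. One can choose $P$ so that all faces are triangles or parallelograms.*

For example, by the Nash–Tognoli theorem, every closed smooth manifold is the entire deformation space of a polyhedron.

The flexes of all orders are recorded by the *local ring* $\mathcal O(P)$ of the constraint equations. Here one restriction appears. For an analytic germ $F$, write $\operatorname{Jac}(F)=\mathbb R\{x_1,\dots,x_r\}/(\partial_1F,\dots,\partial_rF)$.

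**Theorem 1.2.**

1. *If the first-order flex space of a polyhedron $P$ has dimension $r$, then $\mathcal O(P)\cong\operatorname{Jac}(F)$ for a germ $F=O(|x|^3)$ in $r$ variables.*
2. *Let $I=(x_1,\dots,x_m)\subset\mathbb R\{x_1,\dots,x_r\}$, $G\in I^2$ and $N\ge2$. There are a polyhedron $P$ and a germ $F\in I^2$ with $\mathcal O(P)\cong\operatorname{Jac}(F)$ and $F=G+O(|x|^{N+1})$.*

A germ with finite-dimensional $\operatorname{Jac}(G)$ is determined, up to a change of coordinates, by a finite jet [4]. So the finite-dimensional local rings of polyhedra are exactly the Milnor algebras of isolated singularities.

### 1.2. Consequences and examples

**Theorem 1.3.** *For polyhedra given by rational vertices, deciding rigidity and deciding global rigidity are both $\forall\mathbb R$-complete, and in particular coNP-hard.*

A polyhedron $P$ *has all edge length perturbations* if the edge length map $\ell$ sends every neighborhood of $P$ onto a neighborhood of $\ell(P)$. Question 5.9 of [2] asks whether this implies rigidity, and whether rigidity implies it. Both answers are negative.

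**Theorem 1.4.** *There is a globally rigid polyhedron that does not have all edge length perturbations, and a flexible polyhedron that has them.*

Finally, one small example settles Questions 4.2, 4.3 and 4.4 of [6].

**Theorem 1.5.** *There is a flexible polyhedron with twelve kite faces and no two parallel edges. It has a flex that is neither a Minkowski flex nor dissectable. Almost all of its affine images are rigid.*

### 1.3. Earlier work

Universality goes back to Mnëv [10]. Richter-Gebert [13] proved it for 4-polytopes without metric constraints. For linkages, see Kapovich and Millson [8], Schaefer [14] and Abel et al. [1]. Applying Mnëv's theorem to generic zonotopes (cf. [2, Theorem A.2]) already yields open primary sets up to stable equivalence. Those spaces are smooth and positive-dimensional, so they say nothing about rigidity or singularities.

We use several known ideas:

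- Polytopes can be recovered from balanced weighted fans [9].
- Non-convex surfaces can be viewed as virtual polytopes [12].
- Projective incidences can be encoded by right angles [7].
- Scaling confines a computation to tiny motions, as in [1].

The main new ingredients are the convexification of Section 3 and the two devices, locks and springs, of Sections 4 and 5.

## 2. Basic notions

### 2.1. Metric realization spaces

We describe a realization by its vertices $p_i$ and outer unit face normals $n_\sigma$. The equations are
$$|n_\sigma|^2=1,\qquad \langle p_i-p_j,n_\sigma\rangle=0\quad(i,j\in\sigma),\qquad |p_i-p_j|^2=\ell_{ij}^2\quad(ij\text{ an edge}).$$
Convexity means $\langle p_k-p_i,n_\sigma\rangle<0$ for $i\in\sigma$ and $k\notin\sigma$. We remove isometries by fixing a vertex, the line of an edge at it, the plane of a face at that edge, and three signs. Thus $\operatorname{mreal}^*(P)$ is primary, which is one direction of Theorem 1.1.

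The ring $\mathcal O(P)$ consists of the convergent power series at $P$ modulo these equations. The polyhedron is *rigid* if it is an isolated point of $\operatorname{mreal}^*(P)$, and *globally rigid* if it is the only point.

### 2.2. Surfaces and placements

A *surface* $\mathcal S$ is a finite set of oriented triangles whose sides are glued in pairs $\{s,\bar s\}$, called *edges*, to a connected closed oriented surface. Loops and multiple edges are allowed.

A *placement* $\mathbf e$ assigns a vector $e_s\in\mathbb R^3$ to each side, so that $e_{\bar s}=-e_s$ and the three vectors of each triangle sum to zero and span a plane. On a disc, a placement comes from vertex positions. We do not require this on the whole surface, and we ignore self-intersections. Placements with the same edge lengths are *equivalent*.

Each triangle $t$ has a unit normal $n_t$ given by its orientation. For $s\in t$ and $\bar s\in t'$, let $\theta_s$ be the angle of the right-handed rotation about $e_s$ that takes $n_t$ to $n_{t'}$. Taking $\theta_s\in[0,2\pi)$, we call the path of $n_t$ under this rotation the *arc* of the edge. Angle and arc are the same for $\bar s$. For the boundary of a polyhedron, the arcs form the graph of its normal fan on $S^2$.

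The *Schläfli formula*
$$\sum_{\text{edges }e}\ell_e\,d\theta_e=0\tag{2.1}$$
holds on the space of all placements. Indeed,
$$\ell_e\,d\theta_e=-\langle dn_t,e_s\times n_t\rangle-\langle dn_{t'},e_{\bar s}\times n_{t'}\rangle,$$
and these terms cancel around each triangle. The same proof applies to polyhedra with arbitrary faces.

## 3. Convexification

Fix a surface $\mathcal S$, a placement $\mathbf e^0$, a triangle $t_0$, and a possibly empty set of *marked* edges not in $t_0$. A placement is *pinned* if it agrees with $\mathbf e^0$ on $t_0$.

Let $U_\rho$ be the set of pinned placements with $|e_s-e_s^0|<\rho$ for all $s$. Let $U_\rho^+$ be its subset where $\sin(\theta_e-\theta_e^0)>0$ for every marked edge. Let $\mathcal O(\mathbf e^0)$ be the local ring at $\mathbf e^0$ of the length equations on pinned placements.

**Theorem 3.1.** *For every sufficiently small $\rho>0$ there are $\rho'>0$, a set $W$ with $U_{\rho'}^+\subseteq W\subseteq U_\rho^+$, and polyhedra $P(\mathbf e)$ for $\mathbf e\in W$, with the following properties. Their faces are triangles and parallelograms, and for each $\mathbf e\in U_{\rho'}^+$ the map $\mathbf e'\mapsto P(\mathbf e')$ is an isomorphism*
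$$\{\mathbf e'\in W\mid \mathbf e'\text{ is equivalent to }\mathbf e\}\;\longrightarrow\;\operatorname{mreal}^*(P(\mathbf e)).$$
*If no edge is marked, then also $\mathcal O(P(\mathbf e^0))\cong\mathcal O(\mathbf e^0)$.*

For example, each of Bricard's octahedra has a convex model with the same local flex. The idea is to read the arcs of a surface as a normal fan, in which each crossing becomes a parallelogram.

### 3.1. From arcs to polyhedra

Call a placement *transverse* if its normals are distinct, no arc contains a normal other than its endpoints, and arcs otherwise meet only in transversal double crossings.

**Lemma 3.2.** *Let $\mathbf e$ be a transverse placement whose vectors span $\mathbb R^3$.*

1. *Its arcs form the graph of the normal fan of a polyhedron $[\mathbf e]$. The faces are translates of the triangles, together with one parallelogram for each crossing. Every piece of the arc of $s$ corresponds to an edge with vector $\pm e_s$.*
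2. *Let $Q$ have the same oriented combinatorial type as $[\mathbf e]$, and let opposite sides of its 4-gons have equal lengths. Then $Q$ is a translate of $[\mathbf e']$ for a transverse placement $\mathbf e'$ of the same surface.*

*Proof.* (1) Assign a point $p_R$ to each region $R$ of the complement of the arcs, so that crossing the arc of $s$ in the direction $e_s$ adds $e_s$. The increments sum to zero around a crossing. Around $n_t$ they are the three sides of $t$. Since $S^2$ is simply connected, the $p_R$ exist and are unique up to translation.

The function equal to $\langle p_R,\xi\rangle$ on the cone over $R$ is continuous. Along a generic line its slope increases at every wall, so it is convex. Hence it is the support function of $[\mathbf e]:=\operatorname{conv}\{p_R\}$. The face in direction $\xi$ is the convex hull of the $p_R$ with $\xi\in\overline R$, which gives the stated faces.

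(2) A convex 4-gon with equal opposite sides is a parallelogram. So the edges of $Q$ that come from one arc all have the same vector, and the triangles of $Q$ define a placement $\mathbf e'$. The normal arcs of these edges follow each other along a great circle without overlap. Their union is therefore the corresponding arc of $\mathbf e'$. ∎

### 3.2. The cage

The next lemma will exclude distant realizations.

**Lemma 3.3.** *For every $\varepsilon>0$ there is a simplicial polyhedron $C$ that has $t_0$ as a face with outer normal $-n_{t_0}$, such that $C$ and its small perturbations satisfy the following.*

1. *The normal cone of each vertex has diameter less than $\varepsilon$ on $S^2$.*
2. *If, in an equivalent placement of $\partial C$, the arcs of the edges not in $t_0$ still form an embedded graph, then this placement is a rotated copy of $C$.*

*Proof.* Take a simplicial polyhedron $C_0$ inscribed in $S^2$, with densely spread vertices and an equilateral face $abc$. Add a vertex $a'$ slightly beyond the barycenter of $abc$, then $b'$ slightly beyond that of $a'bc$, then $c'$ slightly beyond that of $a'b'c$. All vertex normal cones are small, and $a'b'c'$ is close to a fixed shape. An affine map whose distortion is bounded in terms of $t_0$ takes this face to $t_0$. This gives (1).

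For (2), let $q$ be a vertex of $C_0$. The arcs of the edges at $q$ form a simple closed curve. On one side, its angles are $\pi$ minus the face angles at $q$. Thus the curve is locally convex and bounds a convex spherical polygon. The edges at $q$ span the polar cone of this polygon, in the same cyclic order as in $C$. In particular, the edges of $C_0$ at $q$ span a strictly convex cone with the original orientation.

The proof of Cauchy's theorem uses only this convexity at the vertices (see [11]). Hence the vertices of $C_0$ form a rotated copy of $C_0$. The tetrahedra $abca'$, $a'bcb'$ and $a'b'cc'$ keep their edge lengths. They also keep their orientations, since each is spanned by three edges of the convex cone at $c$. ∎

### 3.3. Proof of Theorem 3.1

**Step 1: refinement.** To *stack* on a triangle, choose a point strictly on the side of its normal and replace the triangle by the other three faces of the resulting tetrahedron. This lowers $\theta$ at each side by the dihedral angle of the tetrahedron there. The three new edges have angles in $(0,\pi)$.

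On each triangle $t\ne t_0$ stack a vertex $x_t$. For each side $s$ of $t$, stack $y_s$ on the triangle that now contains $s$, and then $z_s$ on the triangle that contains $s$ afterwards.

Call $x_ty_s$ and the three edges at $z_s$ *short*. No later stacking affects them, so their angles lie in $(0,\pi)$. Each resulting triangle has a short side, and each of its side vectors is a signed sum of at most three short edge vectors.

For each edge $e$ of $\mathcal S$ choose a unit vector $m_e\perp e$, with $m_e=-n_{t_0}$ for the edges of $t_0$. Choose $x_t$ so that, for each side $s\in e$ of $t$, the new triangle at $s$ has a normal different from $m_e$. Two further stackings can turn this normal by any angle in $(0,2\pi)$. So we can give the final triangle at $s$ the normal $m_e$, with acute angles at both ends of $s$.

Fix small closed balls around these positions of the stacked vertices. We take them so small that, for all choices in the balls, the stackings remain valid and these angles remain acute. Let $\rho$ be so small that changing edge vectors by less than $\rho$ reverses none of the tetrahedra. Choose $\varepsilon$ small in terms of $\rho$ and the balls.

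Now replace $t_0$ by the other faces of the cage $C$. Call the resulting surface $\hat{\mathcal S}$. Edges of $\mathcal S$ are *old*, and the others are *new*.

**Step 2: general position.** Perturb the vertices of $C$ outside $t_0$ so that no new edge of $C$ is parallel to another edge of $C$ or $\mathcal S$, or to a face of $C$ that does not contain it.

Choose the stacked vertices one at a time in their balls. For an old edge $\{s,\bar s\}$, first take $z_s$ near the center of its ball. Then *confine* $z_{\bar s}$ to the plane that gives both triangles at this edge the same normal. For an edge of $t_0$, the first of these triangles is a face of $C$, with normal within $\varepsilon$ of $m_e$.

The two triangles at an old edge now form a planar 4-gon. Call these 4-gons and the remaining triangles *cells*. Two cells share at most one edge. We can arrange that:

- (a) no new edge is parallel to another edge;
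- (b) three linearly dependent new edges lie in one cell, or all lie in $C$.

When we choose a vertex $z$, condition (a) excludes finitely many lines. For (b), the determinant of a triple containing edges at $z$ is an affine function of $z$. Up to sign it is
$$\det(z-c,f,g),\qquad\det(z-c,c-c',f),\qquad\text{or}\qquad\det(z-c,z-c',z-c''),$$
where $f,g$ are earlier new edges. The third never vanishes in the ball. By (a), the other two are non-constant unless $f$ is the edge $cc'$, and then $zcc'$ is a cell. So (b) excludes finitely many planes.

Suppose $z$ is confined to a plane $\Pi$, and such a determinant vanishes on all of $\Pi$. Then the edges of the triple at $z$ lie in $\Pi$, and its earlier edges are parallel to $\Pi$. By (b) and the choice of $C$, the only earlier new edges parallel to $\Pi$ are the two earlier sides of the 4-gon. So the triple lies in a cell. Hence the choices are always possible.

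Now let $\xi\in S^2$ lie on the arcs of three new edges. If all lie in $C$, then $\xi$ is the normal of their common face. Otherwise they lie in a cell with normal $\pm\xi$. Among any three sides of a cell, one has an arc shorter than $\pi$, so the sign is $+$. Thus the cells have distinct normals, and the arcs of the new edges satisfy the transversality conditions.

**Step 3: opening the 4-gons.** For each unmarked old edge, push its confined vertex slightly, so that the edge gets a small positive angle. Away from the normals of the 4-gons, the arc pattern is unchanged.

Near such a normal there are now five arcs: a tiny one, and two more at each of its ends. By (a) they lie on distinct great circles, so any new intersections are transversal double crossings. Call this placement $\hat{\mathbf e}^0$.

At a marked edge the angle is still $0$. Consider nearby placements in which it is positive. Both adjacent triangles have acute angles at the ends of the edge. So the other four arcs leave the tiny arc at obtuse angles and do not cross near it.

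Consequently, all placements near $\hat{\mathbf e}^0$ with positive marked angles are transverse, and they give polyhedra of one combinatorial type $\mathcal P$. Fix such a polyhedron $P^*$, coming from a placement very close to $\hat{\mathbf e}^0$.

For $\mathbf e\in U_\rho$, define $\hat{\mathbf e}$ by attaching $C$ and repeating the stackings, with the same dihedral angles at the base of each tetrahedron as in $\hat{\mathbf e}^0$. This is possible for small $\rho$, uniformly over the balls. The result is analytic and semi-algebraic in $\mathbf e$, and a marked edge gets the angle $\theta_e-\theta_e^0$.

Let $W$ consist of those $\mathbf e\in U_\rho^+$ for which $\hat{\mathbf e}$ is transverse and $P(\mathbf e):=[\hat{\mathbf e}]$ has type $\mathcal P$, with triangles and their sides matched. Then $W\supseteq U_{\rho'}^+$ for small $\rho'$. Equivalent placements give polyhedra with equal edge lengths, and $\mathbf e$ can be read off from the edges of $P(\mathbf e)$. It remains to prove surjectivity.

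**Step 4: there are no other realizations.** Let $\mathbf e\in U_{\rho'}^+$, and let $Q$ have the type and edge lengths of $P(\mathbf e)$. After a reflection if necessary, Lemma 3.2 gives $Q=[\mathbf f]$ for a placement $\mathbf f$ equivalent to $\hat{\mathbf e}$.

The arcs of the new edges of $C$ do not cross in $P^*$, so they do not cross in $Q$. By Lemma 3.3 we can rotate $Q$ so that $\mathbf f$ agrees with $\hat{\mathbf e}$ on $C$.

Take an orientation-preserving homeomorphism of $S^2$ that carries the normal fan of $P^*$ to that of $Q$, cell by cell. It maps each of these arcs of $C$ to itself, and hence also each region of their complement. Such a region is a vertex normal cone of $C$, or the union of the three at $t_0$. So the homeomorphism moves every point by less than $2\varepsilon$.

The angles of short edges are bounded away from $0$ and $\pi$ in terms of the balls. Therefore the arc of a short edge in $Q$ is again the minor arc between its endpoints, and the direction of the edge differs from that in $P^*$ by $O(\varepsilon)$. Its length is prescribed. For small $\varepsilon$ and $\rho'$, it follows that all vectors of $\mathbf f$ are within $\rho$ of those of $\hat{\mathbf e}^0$.

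The old edges of $\mathbf f$ thus form a placement $\mathbf e'\in U_\rho$ equivalent to $\mathbf e$. Each stacked tetrahedron has the same lengths and orientation as in $\hat{\mathbf e}$, so $\mathbf f=\hat{\mathbf e}'$. The marked arcs have small positive length, so $\mathbf e'\in U_\rho^+$. Hence $\mathbf e'\in W$ and $Q=P(\mathbf e')$.

**Step 5: local rings.** Suppose no edge is marked. Solving equations by the implicit function theorem does not change a local ring. We do this three times.

First, the fourth vertex of a parallelogram is a regular solution of one planarity equation and two length equations. So the equations of $\mathcal O(P(\mathbf e^0))$ force opposite sides of each 4-gon to be equal as vectors. What remains are the length equations for placements of $\hat{\mathcal S}$.

Second, $C$ is first-order rigid by Dehn's theorem (see [11]), so its vertices can be eliminated. Third, each stacked vertex is a regular solution of its three length equations. This leaves $\mathcal O(\mathbf e^0)$. ∎

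**Remark 3.4.** Suppose that no edge is marked, and that the vectors of $\mathbf e^0$ come from a fixed finite subset of $\mathbb Q^3$. Then the balls, $\rho$, $\varepsilon$ and a rational cage can be fixed in advance, independently of the number $n$ of triangles.

Each stacked vertex must avoid $n^{O(1)}$ planes and lines. It can therefore be found on a grid, in its ball or confining plane, with $O(\log n)$ bits. Push all confined vertices along rational normals by a common parameter. Transversality is decided by the signs of polynomials in this parameter, with bounded degree and $O(\log n)$-bit coefficients. So the value $n^{-c}$ works for a large constant $c$. Thus $P(\mathbf e^0)$ has rational vertices and is computable in polynomial time.

## 4. Universality

### 4.1. From frameworks to surfaces

A *spherical framework* $\mathbf u$ is a connected graph with a vector $u_j$ at each joint $j$, such that the two vectors of each bar are independent. Two frameworks are *equivalent* if they have the same norms $|u_j|$ and the same products $\langle u_i,u_j\rangle$ on bars. The joints $1,2$ form a bar, and we keep $u_1,u_2$ fixed.

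To *insert* an edge $\{r,\bar r\}$ into an edge $\{s,\bar s\}$ with $e_r=e_s$, we reglue them as $\{s,\bar r\}$ and $\{r,\bar s\}$. The *pillow* of a bar $ij$ consists of two oppositely oriented copies of the triangle $0,u_i,u_j$, glued along their boundary.

Choose a spanning tree containing the bar $12$. Start with the pillow of this bar, and let $t_0$ be one of its triangles. When a joint $j$ first appears in a pillow, fix a side $s_j$ of that pillow with vector $\pm u_j$. We take $s_1,s_2$ in $t_0$. Inserting *at $j$* means inserting into the edge that currently contains $s_j$.

Going outwards along the tree, insert the pillow of each bar at its parent joint $i$. This creates two edges. The one that does not contain $s_i$ is never touched again, and we call it the *hinge* of the bar.

For each bar $ij$ outside the tree we then insert a *part*. This is a triangulated sphere containing oriented triangles $apb$ and $abq$, with $p-a=u_i$ and $b-q=u_j$. Its edge $ap$ is inserted at $i$, and its edge $qb$ at $j$.

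Consider any placement of the resulting surface. The part without these two triangles is a disc, so its vertices get positions. Write $u=p-a$ and $v=b-q$. The two triangles then have corners $a+\delta,p,b$ and $a,b-\delta,q$ for some vector $\delta$, the *gap*. Thus
$$\text{the edges at }i\text{ carry }u,\ u-\delta;\qquad\text{those at }j\text{ carry }v,\ v-\delta;\qquad ab\text{ carries }b-a-\delta.\tag{4.1}$$
If $\delta=0$, the insertion can be undone.

In this section every part is a *lock*. This is the boundary of a tetrahedron $abcd$, with the face $abc$ subdivided by $p$ and the face $abd$ subdivided by $q$. With $w=u_i\times u_j$, we place it at
$$a=0,\quad b=w,\quad c=w-u_i,\quad d=-u_j,\quad p=u_i,\quad q=w-u_j.$$
We obtain a placement $\mathbf e(\mathbf u)$ that is polynomial in $\mathbf u$. Equivalent frameworks give equivalent placements. Fix $\mathbf u^0$ and put $\mathbf e^0=\mathbf e(\mathbf u^0)$.

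**Lemma 4.1.** *There is $\rho>0$, depending only on the set of vectors occurring in $\mathbf u^0$, with the following property. If $\mathbf e(\mathbf u)\in U_\rho$, then every equivalent placement in $U_\rho$ equals $\mathbf e(\mathbf u')$ for a framework $\mathbf u'$ equivalent to $\mathbf u$.*

*Proof.* We undo the insertions in reverse order. Consider a lock, and let $\lambda$ be the prescribed length of $ab$. The triangles $pca$ and $pcb$ can only turn about $pc$. In the model they form the parallelogram $apbc$, which maximizes $|b-a|$. Hence $|b-a|\le\lambda$.

Likewise, $qda$ and $qdb$ can only turn about $qd$. In the model they lie in one half-plane, which minimizes $|b-a|$. Hence $|b-a|\ge\lambda$.

So equality holds and both pairs are flat. The six vertices therefore form a congruent copy of the model. For small $\rho$ it has the same orientation. In particular, $\langle u,v\rangle$ has its prescribed value.

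By (4.1), the gap $\delta$ is now orthogonal to $2u-\delta$, $2v-\delta$ and $2(b-a)-\delta$. These vectors are independent for small $\rho$, so $\delta=0$.

Finally, consider the last remaining pillow. Its six side vectors sum to zero, so its two reglued sides carry opposite vectors. Its insertion can be undone as well. ∎

### 4.2. From polynomials to frameworks

We use a version of von Staudt's constructions. Let $\mathbf i,\mathbf j,\mathbf k$ be the standard basis. A number $x$ is represented by a positive multiple of $R(x)=(x,0,1)$. There are three kinds of joints besides $u_1,u_2$.

- A *constant* is joined to $u_1$ and $u_2$. We choose these two so that their span contains no constant we use. Each constant is then locally fixed.
- An *input* is joined by a right angle to its own copy of the constant $\mathbf j$. Near $\mathbf k$, it represents a free number.
- A *product* is joined by right angles to two earlier independent joints. Locally, it is a positive multiple of their cross product.

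The first bar of each joint goes into the spanning tree. Seven products compute
$$\begin{aligned}
(\mathbf j\times R(x))\times\big(R(y)\times(1,-1,0)\big)&=(x,\,y-x,\,1)=:A,\\
\big((0,-1,1)\times R(z)\big)\times\mathbf k&=(z,\,1,\,0)=:B,\\
(B\times A)\times\mathbf j&=R\big(x+z(x-y)\big).
\end{aligned}$$
None of these products ever vanishes. Substituting constants for some of $x,y,z$ gives $\lambda y$, $(x+y)/2$ and $-yz$. So we can compute any polynomial $f$ without constant term. We impose $f=0$ by an *output bar*, which is a right angle between the joint $R(f)$ and the constant $\mathbf i$.

Let $\mathbf u^0$ be the configuration with all inputs zero. For small inputs $x$, let $\mathbf u(x)$ be given by the formulas above, with each joint rescaled to its norm in $\mathbf u^0$. Near $\mathbf u^0$, the frameworks equivalent to it are exactly the $\mathbf u(x)$ for which $x$ satisfies the imposed equations.

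The hinge of an input $x_i$ separates a stationary pillow from one that turns about $\mathbf j$ by $\arctan x_i$. Choosing the side $s_j$ of this copy of $\mathbf j$ suitably among the two possibilities, we get at this hinge
$$\theta-\theta^0=\arctan x_i.\tag{4.2}$$

### 4.3. Proof of Theorem 1.1

Let $X$ be non-empty and primary. After inverse stereographic projection, we may assume that $X$ is bounded. Adding the inequality polynomials as new coordinates, we may assume
$$X=\{x\mid f_1(x)=\dots=f_k(x)=0,\ \ x_1,\dots,x_m>0\}.$$

Put $\tilde f_i(x,\tau)=\tau^Df_i(x/\tau)$, where $D$ exceeds all degrees. Build the framework for the equations $\tilde f_i=0$, with inputs $x$ and with $R(\tau)$ as a constant. Write $\mathbf e(x,\tau)$ for the associated placement, and let $\mathbf e^0=\mathbf e(0,0)$. Mark the hinges of $x_1,\dots,x_m$. Apply Theorem 3.1 with $\rho$ small enough for Lemma 4.1 and Section 4.2.

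Since $X$ is bounded, (4.2) shows that for some small $\tau>0$ we have $\mathbf e(x,\tau)\in U_{\rho'}^+$ for all $x\in\tau X$. These placements are equivalent to each other.

Conversely, by Lemma 4.1, an equivalent placement in $W$ equals $\mathbf e(x,\tau)$ for some $x$ with all $\tilde f_i(x,\tau)=0$. Since $W\subseteq U_\rho^+$, we also have $x_1,\dots,x_m>0$. Hence, for any $x^*\in\tau X$,
$$\operatorname{mreal}^*\big(P(\mathbf e(x^*,\tau))\big)\cong\tau X\cong X.\qquad∎$$

### 4.4. Proof of Theorem 1.3

We use two results of Schaefer [14]. Deciding whether homogeneous integer polynomials of degree four have a common non-zero real root is $\exists\mathbb R$-complete. Deciding whether a given rational point of a real algebraic set is isolated lies in $\forall\mathbb R$. The second result puts rigidity in $\forall\mathbb R$. Global rigidity is a universal sentence by definition.

Given such polynomials, build the framework of Section 4.2, producing the integer coefficients by doubling and adding. This needs only a fixed set of constants, and all computed numbers vanish at $x=0$. So the vectors of $\mathbf e^0$ come from a fixed finite rational set. By Remark 3.4, we can compute $P=P(\mathbf e^0)$ in polynomial time.

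By Theorem 3.1 and Lemma 4.1, $\operatorname{mreal}^*(P)$ is isomorphic to a neighborhood of $0$ in the common zero set. This set is a cone. If it is $\{0\}$, then $P$ is globally rigid. Otherwise $P$ is flexible. ∎

## 5. Local theory

### 5.1. The potential

*Proof of Theorem 1.2(1).* For unit vectors $n_\sigma$ near the face normals of $P$, define
$$L_\ell(n)=\sum_{e=\sigma\cap\tau}\ell_e\arccos\langle n_\sigma,n_\tau\rangle,\qquad e_{\sigma\tau}=\ell_e\,\frac{n_\sigma\times n_\tau}{|n_\sigma\times n_\tau|}.$$
The gradient of $L_\ell$ with respect to $n_\sigma$ is $n_\sigma\times\sum_\tau e_{\sigma\tau}$. So the critical point equations say that the vectors $e_{\sigma\tau}$ close up around each face. In that case they are the edge vectors of a realization with lengths $\ell$. Conversely, the edge vectors of a realization near $P$ are the $e_{\sigma\tau}$.

These two passages are analytic, and inverse to each other modulo the defining equations. Restricting $L_\ell$ to a slice for the free action of $SO(3)$, we obtain $\mathcal O(P)\cong\operatorname{Jac}(L_{\ell(P)})$.

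Choose coordinates $(x,y)$ with the $x$-directions spanning the kernel of the Hessian. Solve $\partial_yL_\ell=0$ for $y$ and substitute. This gives a family $F_\ell(x)$, analytic in $(x,\ell)$, whose critical points are the realizations near $P$ with lengths $\ell$. Up to a constant, $F=F_{\ell(P)}$ is $O(|x|^3)$, and $\operatorname{Jac}(F)\cong\mathcal O(P)$. The number of variables is the dimension of the Zariski tangent space, which is $r$. ∎

**Corollary 5.1.** *The quadratic forms $Q_1,\dots,Q_r$ of the second-order test in [2, Section 6] span the same space as the partial derivatives of one cubic form. The polyhedron is second-order rigid if and only if this cubic has no non-zero real critical point. Every cubic form occurs.*

*Proof.* Eliminating variables presents $\mathcal O(P)$ by $r$ equations whose quadratic parts are the $Q_j$. Their span depends only on the ring, up to a linear change of variables. So the cubic part of $F$ has the stated property. The last claim is Theorem 1.2(2) with $N=3$. ∎

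This is a real restriction. The spans of four quadrics in four variables form a family of dimension $24$, while cubics up to scale have only $19$ parameters.

### 5.2. Springs

Locks control the real solutions, but not the local ring. For the converse we use a different part.

Take a framework $\mathbf u^0$ with a spanning tree. The hinge angles $\theta=(\theta_h)$ are coordinates on the configurations of the tree. For a bar $\beta=ij$ outside the tree, put
$$c_\beta=\langle u_i,u_j\rangle-\langle u_i^0,u_j^0\rangle .$$
Since $|u_i\times u_j|$ is a function of $c_\beta$, we can define $\psi_\beta$ by $\psi_\beta(0)=0$ and $\psi_\beta'(c_\beta)=c_\beta/|u_i\times u_j|$. Note that $\psi_\beta''(0)>0$.

**Lemma 5.2.** *Let $k_\beta$ be non-zero real numbers. There is a function $\Phi_\varepsilon(\theta)$, analytic near $(\theta^0,0)$, with*
$$\Phi_0=\sum_\beta k_\beta\,\psi_\beta(c_\beta),$$
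*such that for small $\varepsilon\ne0$ the ring $\operatorname{Jac}(\Phi_\varepsilon)$ is the local ring of a placement. Every point near $\theta^0$ at which all $c_\beta$ vanish is critical for $\Phi_\varepsilon$. The function also depends analytically on $\mathbf u^0$.*

*Proof.* As the part for $\beta=ij$, use a *spring*: the boundary of the tetrahedron
$$a=0,\quad p=u_i^0,\quad q=u_i^0+w,\quad b=u_i^0+w+u_j^0,\qquad w=\frac1{\varepsilon k_\beta}\,\frac{u_i^0\times u_j^0}{|u_i^0\times u_j^0|}.$$
We first impose all length equations except those of the hinges.

Use the notation of (4.1). Put $\nu=u\times v/|u\times v|$ and $c=\langle u,v\rangle-\langle u_i^0,u_j^0\rangle$. The equations for $aq$, $pb$ and $pq$ have the regular solution $q-p=\nu/(\varepsilon k_\beta)$. The conditions $|u-\delta|=|u|$ and $|v-\delta|=|v|$, together with the equation for $ab$, then read
$$2\langle u,\delta\rangle=2\langle v,\delta\rangle=|\delta|^2,\qquad\langle\nu,\delta\rangle=\varepsilon k_\beta\big(c-\tfrac12|\delta|^2\big).$$
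They determine the gap as an analytic function of $(u,v,\varepsilon)$:
$$\delta_\beta=\varepsilon k_\beta\,c\,\nu+O(\varepsilon^2).\tag{5.1}$$

The remaining unknowns are the gaps and the side vectors of the pillows, subject to linear closing and gluing conditions. These conditions allow arbitrary gaps. Indeed, the surface of the tree is connected, and each gap enters at two joints with opposite signs.

At $\varepsilon=0$, (5.1) says that all gaps vanish. The other equations then fix $|u_j|$ and $|u_j-u_i|$ for each joint $j\ne1,2$ with parent $i$. This is a regular system whose solutions are parametrized by $\theta$. By the implicit function theorem, the same is true for small $\varepsilon$, with analytic dependence on $\varepsilon$.

Let $g_h(\theta,\varepsilon)=\ell_h-\ell_h^0$ be the length error of the hinge $h$ on this solution manifold. The local ring of the placement is $\mathbb R\{\theta-\theta^0\}/(g_h)_h$. By (2.1),
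$$\sum_h g_h\,d\theta_h=-d\sum_e\ell_e^0\,\theta_e ,$$
so this form is closed. Also $g_h=0$ at $\varepsilon=0$. Hence $g_h=\varepsilon\,\partial_h\Phi_\varepsilon$ for an analytic $\Phi$ with $\Phi_\varepsilon(\theta^0)=0$. Where all $c_\beta$ vanish, the solution has zero gaps, so all $g_h$ vanish.

It remains to compute $\Phi_0$. At $\varepsilon=0$, increasing $\theta_h$ rotates a set $B$ of pillows. It consists of the pillow of $h$, those inserted later at the same joint, and all their descendants. The angular velocity is $\omega=-e_\sigma/|e_\sigma|$, where $\sigma$ is the side of $h$ in $B$.

For $\beta=ij$, let $\kappa_\beta$ be $1$ if only $i$ is a child joint of a pillow in $B$, $-1$ if only $j$ is, and $0$ otherwise. Then
$$\partial_hc_\beta=\kappa_\beta\langle\omega,u_i\times u_j\rangle.$$
The two sides of a spring at $i$ sum to $-\delta_\beta$, and those at $j$ sum to $\delta_\beta$. Summing all side vectors of $B$ therefore gives
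$$e_\sigma+e_{\sigma'}+\sum_\beta\kappa_\beta\delta_\beta=0.$$
Here $\sigma'$ is the other boundary side of $B$ at the parent joint. It is not on a hinge, so it has the correct length. Using (5.1), we get
$$g_h=\sum_\beta\kappa_\beta\langle\omega,\delta_\beta\rangle+O(\varepsilon^2)=\varepsilon\sum_\beta k_\beta\,\psi_\beta'(c_\beta)\,\partial_hc_\beta+O(\varepsilon^2).\qquad∎$$

### 5.3. Proof of Theorem 1.2(2)

Let $V$ be the space of polynomials in $I^2$ of degree at most $N$. We may assume $G\in V$. Let $H$ range over a small closed ball in $V$ centered at $G$. Write
$$H=\sum_{i\le m}x_ib_i=\sum_{i\le m}\left[\Big(\frac{x_i+b_i}2\Big)^2-\Big(\frac{x_i-b_i}2\Big)^2\right],$$
with polynomials $b_i\in I$ that depend linearly on $H$.

An output bar with computed value $t$ has $\psi_\beta(c_\beta)=\chi(t):=1-(1+t^2)^{-1/2}$. Choose a polynomial $\zeta$ with $\zeta(0)=0$ and $\chi(\zeta(t))=t^2+O(t^{N+1})$. Build the framework of Section 4.2 with outputs $\zeta\big((x_i\pm b_i)/2\big)$, using one graph for all $H$. Give the output bars the weights $k_\beta=\pm\eta$ with the matching sign. Give all other bars outside the tree the weight $1$.

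The functions $y_\beta=c_\beta$ of these other bars have independent differentials. This is because each constant or product is joined to two earlier joints with which it forms a basis. Their zero set is parametrized by the inputs $x$. So we have coordinates $(x,y)$ in which
$$\Phi_0=\sum_\beta\psi_\beta(y_\beta)+\eta\,\Psi(x,y),\qquad\Psi(x,0)=H(x)+O(|x|^{N+1}).$$

Solve $\partial_y\Phi_\varepsilon=0$ for $y=y(x)$, and put $F_H(x)=\eta^{-1}\Phi_\varepsilon(x,y(x))$. Then $\operatorname{Jac}(F_H)\cong\operatorname{Jac}(\Phi_\varepsilon)$. By Lemma 5.2, $F_H$ is critical along $x_1=\dots=x_m=0$, so $F_H\in I^2$.

For $\varepsilon=0$ we have $F_H=\Psi(x,0)+O(\eta)$. Choose first $\eta>0$ and then $\varepsilon>0$ small. The map sending $H$ to the $N$-jet of $F_H$ is then a continuous map from our ball to $V$, uniformly close to the identity. By Brouwer's theorem it takes the value $G$. Theorem 3.1 turns the corresponding placement into the required polyhedron. ∎

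## 6. Edge length perturbations

*Proof of Theorem 1.4.* **A rigid example.** Place the boundary of a tetrahedron with its vertices at the corners of a square. There is no other equivalent pinned placement, so Theorem 3.1 gives a globally rigid polyhedron.

Lengthen all its edges that come from one diagonal by the same small amount. By Lemma 3.2(2), any realization of these lengths would give a 4-gon in space whose squared diagonals sum to more than its squared sides. This is impossible.

**A flexible example.** Apply Theorem 1.2(2) with $G=x^2y^2-y^4$, $I=(y)$ and $N=4$. The $x$-axis is critical for the resulting germ $F$, so the polyhedron $P$ is flexible.

Let $F_\ell$ be the family of Section 5.1 for $P$. The isomorphism $\operatorname{Jac}(F_{\ell(P)})\cong\operatorname{Jac}(F)$ lifts to a change of coordinates. Two pairs of generators of one ideal in a local ring differ by an invertible matrix. Hence the realizations near $P$ with lengths $\ell$ are the zeros of a planar vector field $Z_\ell$, analytic in $\ell$, with $Z_{\ell(P)}=\nabla F$.

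Fix any sufficiently small radius $\varrho$. For $\ell$ close enough to $\ell(P)$, the field $Z=\varrho^{-3}Z_\ell(\varrho\,\cdot)$ is $C^1$-close to $\nabla G$ on the unit disc. It suffices to show that every such field has a zero in the closed disc. We may assume it has none on the boundary.

On the unit circle, the radial and angular components of $\nabla G$ are $(4g,g')$, where $g(\varphi)=\sin^2\varphi\cos2\varphi$. The function $g$ has eight critical points, all non-degenerate: four maxima of value $1/8$, two minima of value $0$, and two minima of value $-1$.

So the curve $(Z_{\rm rad},Z_{\rm ang})$ crosses the negative horizontal axis once near each minimum of value $-1$, at most once near each minimum of value $0$, and nowhere else. All these crossings are clockwise. The winding number of $Z$ is therefore at most $1-2=-1$, and $Z$ has a zero. ∎

## 7. Case study: a dodecahedron with kite faces

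Choose positive numbers $x_\pm,y_\pm,z_\pm$ so that the ratios $x_+/x_-$, $y_+/y_-$ and $z_+/z_-$ are distinct and greater than $1$. Put $\langle x\rangle=\max(x/x_+,-x/x_-)$, and similarly for $y$ and $z$. Define
$$K=\big\{(x,y,z)\ \big|\ \langle x\rangle+\langle y\rangle\le1,\ \ \langle y\rangle+\langle z\rangle\le1,\ \ \langle z\rangle+\langle x\rangle\le1\big\}.$$

This polyhedron is a rhombic dodecahedron that has been rescaled separately in each octant. It has six vertices on the axes and eight vertices $\frac12(\pm x_\pm,\pm y_\pm,\pm z_\pm)$ of degree three. A typical face is the kite
$$(x_+,0,0),\quad\tfrac12(x_+,y_+,z_+),\quad(0,y_+,0),\quad\tfrac12(x_+,y_+,-z_-).\tag{7.1}$$

*Proof of Theorem 1.5.* **The flex.** The three edge vectors in an octant agree with $\frac12(x_\pm,y_\pm,z_\pm)$ up to the signs of their coordinates. So their lengths are preserved by
$$x_\pm^2\mapsto x_\pm^2+t,\qquad y_\pm^2\mapsto y_\pm^2+t,\qquad z_\pm^2\mapsto z_\pm^2-2t.$$
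This is a flex $K^t$. Edges in one octant are not parallel. Edges in different octants are not parallel either, by the choice of the ratios.

**It is not a Minkowski flex.** Suppose $K^t=A^t+B^t$, where the summands move with constant edge lengths. Then $A^t$ contributes a constant fraction of each edge of $K^t$. Let $\mu_1,\dots,\mu_4$ be these fractions around (7.1). The corresponding face of $A^t$ closes up, so
$$\mu_1+\mu_2=\mu_3+\mu_4,\qquad(\mu_1-\mu_2)z_+=(\mu_3-\mu_4)z_-.$$
Since $z_+/z_-$ varies with $t$, all four fractions are equal. The same holds on every face, so the summands are merely homothets of $K^t$.

**It is not dissectable.** Suppose a moving plane cuts $K^t$ into two polyhedra with constant types and edge lengths. It then divides edges in constant ratios and meets faces in chords of constant length.

In the plane of (7.1), the boundary points have coordinates $\big(\xi r,\pm m(\xi)z_\pm\big)$ for $\xi\in[0,1]$, where $r^2=x_+^2+y_+^2$ and $m(\xi)=\min(\xi,1-\xi)$. Note that $r^2+z_\pm^2$ is constant.

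If the ends of a chord lie strictly on opposite sides of the first axis, its squared length is an affine function of $t$ plus a positive multiple of $z_+z_-$. This is not constant. If they lie on the same side, constant length requires $|\Delta\xi|=|\Delta m|$, so the chord lies in an edge.

Hence the section is a cycle of edges. It passes through a vertex of degree three, where its two edges span a face plane. So the plane does not cut $K^t$ at all.

**Affine images.** We adapt an argument known for polyhedra with rigid faces [5, 3]. The 24 edge vectors $e$ are pairwise non-parallel. So the functions $A\mapsto|Ae|$ on $3\times3$ matrices are linearly independent, as their singular loci show. They are analytic on the connected complement of these loci. Hence, for almost every $A$, the edge lengths $\ell_e$ of $AK$ are linearly independent over $\mathbb Q$.

Suppose such an $AK$ is flexible. Then $\operatorname{mreal}^*(AK)$ contains an arc of an irreducible algebraic curve. The functions $w_e=\exp(i\theta_e)$ are rational on this curve, and (2.1) gives $\sum_e\ell_e\,dw_e/w_e=0$.

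Taking residues on the smooth projective model yields $\sum_e\ell_e\operatorname{ord}(w_e)=0$ at every point. So no $w_e$ has a zero or a pole, and all dihedral angles are constant. They determine the face angles at the vertices of degree three, and hence the shapes of all faces. By Cauchy's theorem the arc is constant, a contradiction. ∎

## 8. Conclusion

Convexity places no restriction on the deformation space of a polyhedron beyond its being primary. For local rings of finite dimension, the only restriction is the existence of a potential. For other local rings, Theorem 1.2 prescribes the potential only up to a finite order.

**Question 8.1.** Is $\operatorname{Jac}(G)$ the local ring of a polyhedron for every polynomial $G$ with a critical point at $0$?

The polyhedra of Theorem 3.1 have many parallel edges, while Section 7 shows that flexibility does not need them.

**Question 8.2.** Does Theorem 1.1 hold for polyhedra without parallel edges?
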